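# GUT predictions for quark and lepton mass ratios at all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clebsch factors of effective operators can fix the ratio $y_e/y_d$ of charged lepton and down-type quark Yukawa couplings at the unification scale. Existing lists of these factors restrict the operator dimension or the messenger representations. We derive formulas with neither restriction. For Pati–Salam unification, one product formula covers every tree diagram with unique couplings. For $SU(5)$ we obtain $2\times2$ transfer rules for arbitrary matter messengers with the minimal Higgs representations, and all dimension-five ratios for arbitrary Higgs representations. For both groups the set of possible predictions is exactly the set of rational numbers. In $SU(5)$, primes other than 2 and 3 require a representation of dimension at least 175. Operators with two messenger pairs then give $(y_\mu/y_s)(y_d/y_e)=243/23$ or $648/61$. These values lie within $0.4\sigma$ of the data, whereas the previously favoured $81/8$ is $4\sigma$ away.

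## 1 Introduction

The Standard Model (SM) does not relate the masses of quarks to those of leptons. Grand Unified Theories (GUTs) do, because one operator generates both. If a single operator dominates an entry of the Yukawa matrices, the lepton-to-quark ratio of that entry is a pure number. The standard examples are $1$ and the Georgi–Jarlskog (GJ) factor $-3$ [2].

Antusch and Spinrath [1] showed that dimension-five operators generated by heavy messengers give further ratios, such as $3/2$, $9/2$ and $6$, which often fit better. They considered messengers contained in the common $SO(10)$ representations. Other work has treated dimension-six operators in Pati–Salam (PS) models [3] and in $SU(5)$ [5], messenger masses from adjoint fields [4], and arbitrarily long chains of messengers that transform like the matter fields [4, 6].

Meanwhile the data have become precise. The double ratio $(y_\mu/y_s)(y_d/y_e)$ is nearly insensitive to running and to supersymmetric (SUSY) threshold corrections [7], and is now $10.58\pm0.11$ [8]. For diagonal Yukawa matrices, the most favourable pair of Clebsch factors identified in [8] gives $10.125$. Our aim is to determine everything that a single operator can predict, and to see whether this tension persists.

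Section 2 derives the general formulas and the set of possible ratios. Section 3 states the experimental constraints, and section 4 compares them with the predictions. Section 5 concludes.

## 2 Mass relations from single GUT operators

### 2.1 Conditions for a prediction

We consider tree-level supergraphs with cubic vertices and fields in irreducible representations. The external legs are two matter fields, one field containing the Higgs doublet, and any number of SM-singlet vacuum expectation values (vevs). Messenger masses are gauge singlets unless stated otherwise. We work at leading order in vevs over messenger masses.

A diagram is called *predictive* if the three representations at each vertex have exactly one invariant. All couplings and masses then cancel in
$$r=y_e/y_d,$$
where $e$ and $d$ may belong to any one generation. Formulas for $r$ below assume $y_ey_d\neq0$.

Any such diagram can be isolated by symmetry. Use a separate field for each external leg, and impose all phase rotations that preserve their product. The charge of each messenger then records how it splits the external legs, and these splittings determine the tree.

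### 2.2 Examples: the known factors

In $SU(5)$, a Higgs doublet in a $\overline{\mathbf 5}$ or $\overline{\mathbf{45}}$ gives $r=1$ or $-3$. An adjoint vev $\Sigma\propto\mathrm{diag}(2,2,2,-3,-3)$ multiplies $r$ by $-3/2$ on a five-plet line and by $6$ on a ten-plet line. A $\mathbf{75}$ on a ten-plet line gives $-3$ [1]. An adjoint mass for a five-plet or ten-plet messenger gives $-2/3$ or $1/6$ [4]. Known PS factors include $1$, $-3$, $2$, $3/4$ and $3/2$ [3, 4]. These values will serve as checks.

### 2.3 General predictions from $SU(5)$

#### 2.3.1 The lattice of representations

Write $V=\mathbb C^5=V_3\oplus V_2$, with basis $v_a$ and dual basis $v^a$. Let $K=U(3)\times U(2)$ and $\gamma=\mathrm{diag}(1,1,1,-1,-1)$. The labels $\alpha,\beta\in\{3,2\}$ denote the two blocks and their dimensions. The matter fields are $F\in V^*$ and $T\in\Lambda^2V$.

In a tree, the legs starting from $F$, $T$ and the Higgs field meet at one vertex, the *Yukawa vertex*. A side branch of a leg contains only vevs. It supplies an SM singlet in some representation $W$, which we call an *insertion* of $W$.

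On the $F$ and Higgs legs we label a field $\bar R$ by $R$. We extend all representations to $U(5)$ so that the highest weight $\lambda$ sums to $0$ for insertions, to $1$ on the $F$ and Higgs legs, and to $2$ on the $T$ leg.

We use one published branching rule [9]. For $n\ge0$, an irreducible representation of $U(5)$ contains the $K$-character $(\det V_2)^n$ exactly when $\lambda=(a+n,b+n,0,-b,-a)$ with $a\ge b\ge0$, and then only once. The cases $n=0$ and $n=1$ give the representations containing an SM singlet and $e^c$. We picture them as the points and squares of a lattice (table 1). Points are unordered pairs of distinct positive integers.

| Object | Highest weight | Smallest cases |
|---|---|---|
| point $\{k,l\}$, $k>l$ | $(k-2,\,l-1,\,0,\,1-l,\,2-k)$ | $\{2,1\}=\mathbf 1$, $\{3,1\}=\mathbf{24}$, $\{3,2\}=\mathbf{75}$, $\{4,1\}=\mathbf{200}$ |
| edge $[k;l]$, joining $\{k,l\}$ and $\{k+1,l\}$ | componentwise maximum of its two ends | $[2;1]=\mathbf 5$, $[1;3]=\mathbf{45}$, $[3;1]=\mathbf{70}$, $[3;2]=\mathbf{280}$ |
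| square $\langle k,l\rangle$, from $\{k,l\}$ to $\{k+1,l+1\}$, $k>l$ | $(k-1,\,l,\,0,\,1-l,\,2-k)$ | $\langle2,1\rangle=\mathbf{10}$, $\langle3,1\rangle=\mathbf{175}$, $\langle3,2\rangle=\mathbf{560}$ |

*Table 1: The representations that can contribute to $y_e$.*

Let $E_{ab}$ be the $U(5)$ generators and $\Omega=\sum E_{ab}\otimes E_{ba}$. The off-block part of $\Omega$ anticommutes with $\gamma$ acting on the second factor. The block-diagonal part $\Omega_K$ is half the $K$-Casimir of the product minus half those of the two factors.

Take $R$ with $\sum\lambda_i=1$. On $R\otimes V^*$ the operator $x=-\Omega-\frac52$ equals $\lambda_i-i+\frac52$ on the component $\lambda-e_i$. The $K$-invariants in $R\otimes V^*$ count the copies of $V_3$ and $V_2$ in $R$. On those belonging to $V_\alpha$ one has $\Omega_K=-\alpha$. Hence, on the invariants,
$$\gamma x+x\gamma=1.\tag{1}$$

By Pieri's rule, $R\otimes V^*$ contains a point in only two cases:

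- If $\lambda=(a,b,1,-b,-a)$, it contains one point, with $x=\frac12$. Then (1) gives $\gamma=1$, so $R$ has no doublet $V_2$.
- If $R=[k;l]$, it contains the ends $\{k,l\}$ and $\{k+1,l\}$, with $x=\pm(k+\frac12)$. Then (1) excludes $\gamma=\pm\mathbb 1$, so $R$ has one triplet and one doublet.

The $F$ and Higgs legs therefore consist of edges. Since the doublet is unique, insertions on the Higgs leg only rescale $y_e$ and $y_d$ together.

Let $\rho_a$ be the normalised triplet and doublet states of an edge, and put $\xi_\alpha=\alpha^{-1/2}\sum_{a\in\alpha}\rho_a\otimes v^a$. With a suitable relative phase, (1) and the eigenvalues give
$$x=\begin{pmatrix}1/2&\sqrt{k(k+1)}\\ \sqrt{k(k+1)}&-1/2\end{pmatrix}$$
in the basis $(\xi_3,\xi_2)$. The unit singlet of an end $S$ is the eigenvector $u_S=c_3\xi_3+c_2\xi_2$, with
$$t(R,S)\equiv\frac{c_3}{c_2}=\begin{cases}\sqrt{(k+1)/k},&S=\{k,l\},\\[2pt]-\sqrt{k/(k+1)},&S=\{k+1,l\}.\end{cases}\tag{2}$$

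#### 2.3.2 Insertions on the $F$ leg

An insertion of $W$ between edges $R$ and $R'$ maps $\rho_a\mapsto m_\alpha\rho'_a$ for $a\in\alpha$. It multiplies $r$ by $\varphi=m_2/m_3$.

If one edge is the $\mathbf 5$ and the other is $R$, the coupling is the embedding $W\subset R\otimes V^*$. So $W$ is an end of $R$, $m_\alpha\propto c_\alpha/\sqrt\alpha$, and
$$\varphi=\frac{\sqrt{3/2}}{t(R,W)}.\tag{3}$$

In general, the insertion cannot connect an end $S$ of $R$ to an end $S'$ of $R'$ unless $S'\subset W\otimes S$. Otherwise $m_3c_3c_3'+m_2c_2c_2'=0$, that is,
$$\varphi=-\,t(R,S)\,t(R',S')\qquad\text{if }S'\not\subset W\otimes S.\tag{4}$$

Now take $W=\mathbf{24}$. For $R'=R$ the number of couplings equals the number of non-zero Dynkin labels, so only the $\mathbf 5$ is predictive. For $R'\ne R$ the highest weights must differ by a root, and the coupling is unique. By table 1 the edges then share a point or are opposite sides of a square. Applying (4) to two non-adjacent ends gives
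$$\varphi=\begin{cases}-3/2,&R=R'=\mathbf 5,\\ -1/[t(R,S)\,t(R',S)],&R\ne R'\text{ share the point }S,\\ 1,&R,R'\text{ are opposite sides of a square}.\end{cases}\tag{5}$$

We shall need that the amplitudes in the second case are non-zero. Realise the coupling as $1\otimes\gamma$ on $S\otimes V\supset R\oplus R'$. A doublet in $S\otimes V$ comes from the singlet of $S$, a weak triplet of $S$, or a $V_2\otimes V_3^*$ of $S$. In these cases $(\gamma,\Omega_K)=(-1,0),\,(-1,-2),\,(1,-3)$. On the doublets, therefore,
$$\{\gamma,\Omega+\tfrac52\}=-1-4\Pi,$$
where $\Pi$ projects onto $u_S\otimes V_2$. Since $c_2\neq0$, this space overlaps both $R$ and $R'$. As $\Omega$ is a scalar on each of them, $\gamma$ has a non-zero matrix element between their doublets.

#### 2.3.3 Insertions on the $T$ leg

The $T$ leg consists of squares. A square $X$ can contain the quark doublet twice, so matrices are needed.

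Decomposing $X\otimes V^*\otimes V^*$ in two steps gives an orthonormal basis of its $K$-invariants. The basis is labelled by *flags* $f=(R,S)$, where $R$ is a side of $X$ and $S$ is an end of $R$. We also write $f=(x_1,x_2)$, using the eigenvalues of $x$ in the two steps.

For $X=\langle k,l\rangle$ the flags are $(\pm(k+\frac12),\pm(l+\frac12))$ and the same pairs reversed. The entry $x_1$ fixes the side. A plus sign selects the smaller value of the corresponding coordinate, and a minus sign the larger. If $k=l+1$, the corner $\{k,k\}$ and its two sides are missing, and four flags remain.

Let $s$ exchange the two factors $V^*$, and let $\gamma$ act on the last. Equation (1) and the operator identity $x_2=sx_1s-s$ give the diagonal elements $1/(2x_2)$ of $\gamma$ and $1/(x_1-x_2)$ of $s$. Whenever both flags exist,
$$|x_2,x_1\rangle\propto\Big(s-\frac1{x_1-x_2}\Big)|x_1,x_2\rangle,\qquad |x_1,-x_2\rangle\propto\Big(\gamma-\frac1{2x_2}\Big)|x_1,x_2\rangle.\tag{6}$$
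At a corner with only one flag, $s=-1$. The action of $s$ is Young's orthogonal form. Together with $\gamma$ it is an instance of the Hecke algebra action of [10].

A $T$ leg ending in $X$ defines a $K$-covariant map $v_a\wedge v_b\mapsto\tau_{ab}\in X$. Put
$$\psi_{\alpha\beta}=\sum_{a\in\alpha,\,b\in\beta}\tau_{ab}\otimes v^a\otimes v^b,\qquad \chi(f)=\binom{\chi_1}{\chi_2}=\frac1{\langle f|\psi_{22}\rangle}\binom{\langle f|\psi_{23}\rangle}{\langle f|\psi_{32}\rangle}.$$
Here $s\psi_{\alpha\beta}=-\psi_{\beta\alpha}$, and $\gamma=+1,-1$ for $\beta=3,2$. The moves (6) connect all flags, so the denominator never vanishes if $y_e\ne0$. They also give, with $d=x_1-x_2$,
$$\chi(x_2,x_1)=\frac1{1+d}\begin{pmatrix}1&d\\ d&1\end{pmatrix}\chi(x_1,x_2),\qquad \chi(x_1,-x_2)=\begin{pmatrix}\frac{1-2x_2}{1+2x_2}&0\\0&1\end{pmatrix}\chi(x_1,x_2).\tag{7}$$

For the bare field $T$, the singlet flag is proportional to $\sum\psi_{\alpha\beta}$. Counting terms gives the initial value
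$$\chi(\tfrac32,\tfrac52)=(3,3).\tag{8}$$

An adjoint insertion from a square to itself is predictive only for the $\mathbf{10}$, where it divides $\chi$ by $6$. Otherwise it leads to an adjacent square $X'$.

Let $f'$ be a flag on the side of $X'$ opposite the common side. Comparing highest weights shows that the adjoint links the side of $f'$ to only one side of $X$, the common one. It links the corner of $f'$ to only the nearest corner of $X$. So $f'$ receives amplitude from a single flag $f$ of $X$, its translate by one lattice unit, and
$$\chi'(f')=\chi(f).\tag{9}$$

If that side of $X'$ is missing, $X'$ has one corner outside $X$, with a single flag $f'$. This flag is antisymmetric. It receives amplitude only from $(1-s)|f\rangle$, where $f$ lies at the nearest corner of $X$. Hence
$$\chi'(f')=\tfrac12\big[\chi_1(f)+\chi_2(f)\big]\,(1,1).\tag{10}$$

Finally, a Yukawa vertex $X\cdot\overline{\mathbf 5}\cdot\bar R$ is the projection of $X\otimes V^*$ onto a side $R$. Its components are $\langle\rho_b|\tau_{ab}\otimes v^a\rangle$. Their sum over $a\in\alpha$, $b\in\beta$ is $\sqrt\beta\,\langle\xi_\beta|\psi_{\alpha\beta}\rangle$, with two equal terms for leptons and six for quarks. Also $\langle f|\psi_{\alpha\beta}\rangle=c_\beta\langle\xi_\beta|\psi_{\alpha\beta}\rangle$. Taking ratios completes the derivation.

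**Result 1.** *Consider a predictive $SU(5)$ diagram of any dimension, with arbitrary messengers and only adjoint insertions on the matter legs. Then*
$$r=\Big(\prod_{F\text{ leg}}\varphi\Big)\times\begin{cases}\sqrt6\;t(R,S)/\chi_1(R,S),&\text{Higgs leg ends in }\overline{\mathbf 5},\ F\text{ leg in }\bar R,\\[2pt] 3/\chi_2(R,S),&F\text{ leg ends in }\overline{\mathbf 5},\ \text{Higgs leg in }\bar R.\end{cases}\tag{11}$$
*Here $S$ is either end of $R$, $\varphi$ is given by (5), and $\chi$ by (7)–(10).*

The first case covers every predictive chain of matter messengers with Higgs fields in the $\mathbf{24}$ and $\overline{\mathbf 5}$.

As an illustration, table 2 follows $\chi$ from the $\mathbf{10}$ into the $\mathbf{175}$.

| Square | Flag | Side | $\chi$ | $3/\chi_2$ |
|---|---|---|---|---|
| $\mathbf{10}$ | $(3/2,\,5/2)$ | $\mathbf 5$ | $(3,\,3)$ | $1$ |
| $\mathbf{10}$ | $(3/2,\,-5/2)$ | $\mathbf 5$ | $(-2,\,3)$ | $1$ |
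| $\mathbf{10}$ | $(-5/2,\,3/2)$ | $\mathbf{45}$ | $(2,\,-1)$ | $-3$ |
| $\mathbf{175}$ | $(-7/2,\,3/2)$ | $\mathbf{480}$ | $(2,\,-1)$ | $-3$ |
| $\mathbf{175}$ | $(3/2,\,-7/2)$ | $\mathbf{70}$ | $(-7/4,\,11/4)$ | $12/11$ |
| $\mathbf{175}$ | $(3/2,\,7/2)$ | $\mathbf{70}$ | $(7/3,\,11/4)$ | $12/11$ |
| $\mathbf{175}$ | $(7/2,\,3/2)$ | $\mathbf{45}$ | $(19/6,\,23/12)$ | $36/23$ |

*Table 2: The last column is $r$ when the Higgs doublet lies in the conjugate of the given side.*

A second adjoint leading back to the $\mathbf{10}$ gives $\chi_2=61/24$ by (10). The chain $\mathbf{10}\to\mathbf{175}\to\mathbf{10}$ thus multiplies $r$ by $72/61$.

This can be checked directly. The squared norm $30$ of $\Sigma\otimes T$ splits over $\mathbf{10},\mathbf{15},\mathbf{40},\mathbf{175}$ as $(5,0,0,25)$ for $e^c$, and as $(\frac5{36},\frac{25}8,\frac{50}9,\frac{1525}{72})$ for the quark doublet. The last entries have ratio $72/61$.

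#### 2.3.4 Dimension five with arbitrary Higgs representations

We now allow any $W$ and any Higgs representation. Two more ingredients are needed.

**The vertex $\mathbf{10}\cdot\bar R\cdot\bar R'$.** Let the $F$ leg end in $\bar R$ and the Higgs leg in $\bar R'$. The vertex is an invariant bilinear form $B$ on $(\bar R\otimes V)\times(\bar R'\otimes V)$, antisymmetric in the two $V$'s. Counting components as before, it contributes
$$r_0=\sqrt6\,B(\xi_2,\xi_2')/B(\xi_3,\xi'_2).$$

Points are self-dual, so Schur's lemma gives $B(u_S,u_{S'})=0$ for $S\ne S'$. Different edges must therefore share a point $S$. They must also be perpendicular, since collinear edges correspond to adding two boxes in one row. On the $K$-invariants $B$ then has rank one, and
$$r_0=\sqrt6/t(R,S).\tag{12}$$

For $R=R'=[k;l]$, let $S_+=\{k,l\}$ and $S_-=\{k+1,l\}$, with singlets $u_\pm$. Write $B=\kappa_+B_++\kappa_-B_-$, where $B_\pm$ pairs through $S_\pm$ and $B_\pm(u_\pm,u_\pm)=1$. These two forms are orthogonal, with squared norms $\dim S_\pm$. In Young's form the exchange of the $V$'s has diagonal elements $\pm1/(2k+1)$. Antisymmetry and Weyl's dimension formula thus give
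$$\frac{|\kappa_+|^2\dim S_+}{|\kappa_-|^2\dim S_-}=\frac k{k+1},\qquad \dim\{k,l\}=\frac{k^3l^3(k^2-l^2)^2}{72}.$$

To fix the relative phase, take $\omega=\bar\rho^{\,5}\otimes v_5$. Antisymmetry gives $B(\omega,\omega)=0$. Every two-plane in $\mathbb C^5$ can be made real by $U(3)\times U(1)\times U(1)$, and this group fixes $\omega$ and $u_\pm$. Hence the functions $\langle gu_\pm|u_\pm\rangle$ and $\langle gu_\pm|\omega\rangle$ on $U(5)$ are real. Schur orthogonality then gives
$$B_\pm(\omega,\omega)=\dim S_\pm\int\langle gu_\pm|\omega\rangle^2\,dg>0.$$
So $\kappa_+/\kappa_-$ is negative, and
$$\kappa_+:\kappa_-=(k+1)\big[(k+1)^2-l^2\big]:-k\big[k^2-l^2\big].$$
Using (2), we find
$$r_0=\frac{\sqrt{6k(k+1)}}{\Delta},\qquad \Delta=k^2+k+1-l^2.\tag{13}$$

**An arbitrary insertion on $T$.** This coupling is the embedding $W\subset X\otimes\Lambda^2V^*$. Thus $W$ is a corner of $X$, and $\psi=\sum\psi_{\alpha\beta}$ is the antisymmetric vector at that corner, which we normalise. Let the Higgs field correspond to the side $R$. If $W$ is not an end of $R$, then $\langle\xi_2|\psi\rangle=0$. This means $\chi_2=-1$ and $r=-3$.

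Otherwise let $f=(R,W)=(x_1,x_2)$. Let $\varepsilon$ be the unit vector with $s=\gamma=-1$, so that $\psi_{22}=\varepsilon\langle\varepsilon|\psi\rangle$. Its weights are
$$|\langle f|\varepsilon\rangle|^2=\frac18\Big(1-\frac1{x_1-x_2}\Big)\Big(1-\frac1{x_1+x_2}\Big)\Big(1-\frac1{2x_1}\Big)\Big(1-\frac1{2x_2}\Big).$$
Indeed, this expression has the ratios required by (6), vanishes on missing flags, and sums to one. The diagonal elements of $s$ and $\gamma$ also give
$$|\langle f|\psi\rangle|^2=\frac12\Big(1-\frac1{x_1-x_2}\Big),\qquad |\langle f|\xi_2\rangle|^2=\frac12\Big(1-\frac1{2x_2}\Big).$$

The part of $\varepsilon$ on the side $R$ is proportional to $\xi_2$, and its part at the corner $W$ is proportional to $\psi$. These two parts share only the flag $f$. Therefore
$$\zeta\equiv\frac1{1+\chi_2}=\frac{\langle\xi_2|\varepsilon\rangle\langle\varepsilon|\psi\rangle}{\langle\xi_2|\psi\rangle}=\frac{|\langle f|\varepsilon\rangle|^2}{|\langle f|\xi_2\rangle|^2|\langle f|\psi\rangle|^2}=\frac12\Big(1-\frac1{x_1+x_2}\Big)\Big(1-\frac1{2x_1}\Big).\tag{14}$$

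At dimension five the single messenger lies on one of the three legs. Combining (3) with (12) or (13) covers the $F$ leg, and (14) covers the $T$ leg.

**Result 2.** *Table 3 lists all finite non-zero dimension-five ratios in $SU(5)$, with no restriction on any representation.*

| Messenger | Insertion $W$ | Higgs field | $r$ |
|---|---|---|---|
| $\mathbf 5$ or $\mathbf{45}$, Higgs leg | any | any | $1$ or $-3$ |
| $[k;l]$, $F$ leg | $\{k,l\}$ | perpendicular edge at $W$ | $3k/(k+1)$ |
| $[k;l]$, $F$ leg | $\{k+1,l\}$ | perpendicular edge at $W$ | $3(k+1)/k$ |
| $[k;l]$, $F$ leg | either end | perpendicular edge at the other end | $-3$ |
| $[k;l]$, $F$ leg | $\{k,l\}$ | $[k;l]$ | $3k/\Delta$ |
| $[k;l]$, $F$ leg | $\{k+1,l\}$ | $[k;l]$ | $-3(k+1)/\Delta$ |
| square, $T$ leg | a corner | side not containing $W$ | $-3$ |
| square, $T$ leg | a corner | side containing $W$ | $3\zeta/(1-\zeta)$ |

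*Table 3: The dimension-five predictions of $SU(5)$.*

For the Higgs fields $\overline{\mathbf 5},\overline{\mathbf{45}},\mathbf{24},\mathbf{75}$, this reproduces every non-zero entry in table 1 of [1], including the signs. Exactly three further values occur. A $\mathbf{70}$ or $\mathbf{280}$ messenger gives $9/4$, and a $\mathbf{175}$ gives $36/23$ or $9/11$.

### 2.4 General predictions from Pati–Salam unification

Follow the line from $(\mathbf 4,\mathbf 2,\mathbf 1)$ to the conjugate of $(\bar{\mathbf 4},\mathbf 1,\mathbf 2)$. Each side branch, including the one with the Higgs doublet, supplies a colour singlet.

The $SU(4)$ representations containing a colour singlet are the traceless tensors $(p,q)$ with $p$ symmetric upper and $q$ symmetric lower indices. We realise them as polynomials in $z,w\in\mathbb C^4$ modulo $z\cdot w$, with $E_{ab}=z_a\partial_{z_b}-w_b\partial_{w_a}$. The singlet $\ell=z_4^pw_4^q$ is unique. For $p\ge1$ there is a unique triplet $E_{a4}\ell$, $a=1,2,3$. Direct differentiation gives
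$$\sum_aE_{4a}E_{a4}\,\ell=p(q+3)\,\ell,\qquad\sum_aE_{a4}E_{4a}\,\ell=q(p+3)\,\ell.\tag{15}$$
Each amplitude is an $SU(4)$ factor times an $SU(2)_L\times SU(2)_R$ factor. The latter cancels in $y_e/y_d$ and in $y_\nu/y_u$.

Consider a vertex $\Gamma$ with representations $A,B,C$. Define
$$c=\Gamma(\ell_A,\ell_B,\ell_C),\qquad d_{AB}=-\sum_a\Gamma(E_{a4}\ell_A,E_{4a}\ell_B,\ell_C),$$
and likewise for the other ordered pairs. Invariance of $\Gamma$ and (15) imply
$$d_{AB}+d_{AC}=p_A(q_A+3)\,c,\qquad d_{BA}+d_{CA}=q_A(p_A+3)\,c.\tag{16}$$

A non-zero lepton coupling requires $c\ne0$. Conservation of baryon minus lepton number then makes the total numbers of upper and lower indices equal. Call this number $L$. The invariants are spanned by contraction patterns, in which $n_{AB}$ upper indices of $A$ meet lower indices of $B$. Different patterns are independent, since the six products $z_A\cdot w_B$ with $A\neq B$ can be chosen freely.

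We claim that for a predictive vertex
$$d_{AB}=\big[n_{AB}(L+3)-p_Aq_B\big]\,c.\tag{17}$$
The right-hand side also solves (16). The difference of the two sides is therefore a constant on the cycle $AB,BC,CA$, and minus that constant on the opposite cycle. It suffices to verify (17) for one pair.

A pattern can be changed by lowering the $n$'s on one cycle and raising them on the other. Uniqueness thus requires a zero on each cycle. Say $n_{AB}=0$. There are three possibilities for the other zero:

- If $n_{AC}=0$, then $p_A=0$, and both sides of (17) vanish.
- If $n_{CB}=0$, then $q_B=0$, and again both sides vanish.
- If $n_{BA}=0$, then $\Gamma$ pairs $C$ with the polynomial product of $A$ and $B$. The relation $\sum_{a\le3}z_aw_a=-z_4w_4$ gives $d_{AB}=-p_Aq_Bc$.

This proves (17).

Now let the vertex take $A=(p,q)$ to $(p',q')$, so that $B=(q',p')$. It maps $\ell\mapsto c\,\ell'$ and $E_{a4}\ell\mapsto m\,E_{a4}\ell'$. By (15), $m\,p'(q'+3)=d_{AB}$. The ratio $r$ is the product of the factors $c/m$ along the line.

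**Result 3.** *Consider any predictive PS diagram, and let $(p_j,q_j)$, $j=0,\dots,N$, be the $SU(4)$ representations along its matter line, beginning and ending with $(1,0)$. Let vertex $j$ have $L_j$ index contractions and pass $n_j$ upper indices from one representation of the line to the next. Then, in each sector with non-zero couplings,*
$$\boxed{\;\frac{y_e}{y_d}=\frac{y_\nu}{y_u}=\prod_{j=1}^N\frac{p_j\,(q_j+3)}{n_j(L_j+3)-p_{j-1}\,p_j}\;}\tag{18}$$

At dimension four, $(n,L)=(1,1)$ and $(0,2)$ give $1$ and $-3$. A round trip from the $\mathbf 4$ to $(p,q)$, by inserting $(p-1,q)$ and its conjugate, has $n=1$ and $L=p+q$ at both vertices. It gives
$$r=\frac{3p}{q+3}.\tag{19}$$
For the $\mathbf{10}$, $\mathbf{15}$ and $\mathbf{36}$ this is $2$, $3/4$ and $3/2$, as in [3, 4].

### 2.5 The set of all predictions

**Result 4.** *In both $SU(5)$ and PS, the values of $r$ from predictive diagrams with $y_d\neq0$ are exactly the rational numbers. All of them occur with external Higgs fields in the $\mathbf{24}$ and $\overline{\mathbf 5}$ of $SU(5)$, or in the $(\mathbf 1,\mathbf 2,\mathbf 2)$, $(\mathbf 4,\mathbf 1,\mathbf 2)$ and $(\bar{\mathbf 4},\mathbf 1,\mathbf 2)$ of PS.*

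*Rationality.* For PS this follows from (18). In $SU(5)$, all representations have bases in which the $E_{ab}$ are rational. Each vertex, mass term, vev and neutral Higgs direction solves rational linear equations and is unique up to scale. So $y_e$ and $y_d$ are rational up to a common factor.

*All rationals in $SU(5)$.* Use the vertex $\mathbf{10}\cdot\overline{\mathbf 5}\cdot\overline{\mathbf 5}$ and closed walks on the matter legs. Joining walks multiplies their ratios.

By (5), a round trip between $[k;1]$ and $[k+1;1]$ gives $(k+1)^2/[k(k+2)]$. Walking from the $\mathbf 5$ to $[n;1]$ and back therefore gives
$$a_n=\frac32\,\frac n{n+1},\qquad n\ge2.$$
A round trip between $[n;1]$ and $[1;n+1]$ gives $(n+1)/(2n)$. Adding two of these at the turning point gives
$$b_n=\frac38\,\frac{n+1}n.$$
All these steps have non-zero amplitudes by section 2.3.2.

Now $b_3=1/2$ and $a_8b_3^2=1/3$. With the factors $6$ and $-3/2$, they generate every $\pm2^a3^b$ with $a,b\in\mathbb Z$. Then $a_n$ and $b_n$ supply $n/(n+1)$ and its inverse, and hence all non-zero rationals. A $\mathbf{15}$ messenger gives zero [1].

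*All rationals in PS.* Insert $p-1$ quartets and $q$ antiquartets on the line of $(\mathbf 4,\mathbf 2,\mathbf 1)$. Take the highest $SU(4)\times SU(2)_R$ representation at each step, and return through the conjugate steps. These couplings are products of polynomials, so they do not vanish.

By (18), raising and later lowering $p$ gives $(p+1)/p$, and doing so for $q$ gives $(q+3)/(q+4)$. The total is again (19), which equals $a/b$ for $p=a$ and $q=3b-3$. A quartet and an antiquartet combined to a $(\mathbf{15},\mathbf 1,\mathbf 1)$ supply a factor $-3$, and hence the negative rationals. A sextet messenger gives zero. ∎

Small representations are much more restrictive.

**Result 5.** *If every field in a predictive $SU(5)$ diagram has dimension below 175, then at any order $r=0$ or $r=\pm2^a3^b$ with $a,b\in\mathbb Z$.*

For $r\neq0$, only the points $\mathbf 1,\mathbf{24},\mathbf{75}$, the edges $\mathbf 5,\mathbf{45},\mathbf{70}$ and the square $\mathbf{10}$ can occur. The $T$ leg contributes powers of $6$ and $-3$.

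On the $F$ leg, $\mathbf{45}\to\mathbf{45}$ has two couplings to each of $\mathbf{24}$ and $\mathbf{75}$, and $\mathbf{70}\to\mathbf{70}$ has two couplings to $\mathbf{24}$. These steps are not predictive. Every other non-singlet step is fixed by (3), by (5), or by (4) together with $\mathbf{200}\not\subset\mathbf{75}\otimes\mathbf{24}$. The Yukawa vertex is (12) or (13).

In all these formulas $k\le3$ and $\Delta\in\{6,-6,12\}$. So $r^2$ contains only the primes 2 and 3, and $r$ is rational by Result 4. ∎

## 3 Experimental constraints on the GUT scale ratios

We take the constraints from [8], which uses the 2024 Particle Data Group masses and two-loop running in the minimal SUSY SM. For a SUSY scale of 3 TeV and $M_{\rm GUT}=2\times10^{16}$ GeV,
$$\frac{y_e}{y_d}=(0.410\pm0.007)\,\eta,\qquad\frac{y_\mu}{y_s}=(4.33\pm0.06)\,\eta,\qquad\eta=\frac{1+\eta_q}{1+\eta_\ell}.\tag{20}$$
From here on $e$ and $d$ refer to the first generation. The threshold corrections $\eta_q$ and $\eta_\ell$ are assumed common to the first two generations. They can reach about $\pm0.5$ at $\tan\beta=50$, and they cancel in the double ratio [8]
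$$D=\frac{y_\mu}{y_s}\frac{y_d}{y_e}=10.58\pm0.11.\tag{21}$$

As in section 4.3 of [8], we assume that the down-type and charged lepton matrices of these generations are diagonal, with one operator per entry. With Clebsch factors $c_e$ and $c_\mu$, the prediction is $D=|c_\mu/c_e|$.

## 4 Predictions compared with the allowed ratios

### 4.1 New values of the double ratio

By Result 4, sufficiently long chains can fit any data. The meaningful question is how few messengers suffice. We use the Higgs fields $\overline{\mathbf 5},\overline{\mathbf{45}},\mathbf{24},\mathbf{75}$ of [1] and gauge singlets. We also allow adjoint masses for five-plet and ten-plet messengers [4].

With at most one messenger pair, Result 2 and section 2.2 give the complete list
$$|r|\in\Big\{\tfrac16,\tfrac12,\tfrac23,\tfrac9{11},1,\tfrac32,\tfrac{36}{23},2,\tfrac94,3,\tfrac92,6,9,18\Big\}.$$
No quotient of two entries lies strictly between $216/23\approx9.39$ and $11$. One messenger pair per operator therefore misses (21) by at least $3.8\sigma$, whatever its representation.

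Two pairs per operator suffice, as the following choices show.

**Choice I.** For the muon, use $T\to\mathbf{10}\to\mathbf{175}$ with a $\mathbf{75}$ followed by a $\mathbf{24}$, and a $\overline{\mathbf{45}}$ Higgs field. For the electron, use the operator of [4] with two five-plet messengers of adjoint mass. Then
$$c_\mu=-3\cdot\frac{36}{23}=-\frac{108}{23},\qquad c_e=\frac49,\qquad D=\frac{243}{23}.$$

**Choice II.** Use a $\overline{\mathbf{45}}$ Higgs field in both operators. For the muon, take $T\to\mathbf{175}\to\mathbf{10}$ with two adjoints. For the electron, take singlet insertions, with one five-plet and one ten-plet messenger of adjoint mass. Then
$$c_\mu=-3\cdot\frac{72}{61}=-\frac{216}{61},\qquad c_e=-3\cdot\Big(-\frac23\Big)\cdot\frac16=\frac13,\qquad D=\frac{648}{61}.$$

| Origin | Moduli of $(c_e,c_\mu)$ | $D$ | Deviation from (21) |
|---|---|---|---|
| GJ values | $(1/3,\ 3)$ | $9$ | $14\sigma$ |
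| factors of [1] | $(1/2,\ 6)$ | $12$ | $13\sigma$ |
| best pair in [8] | $(4/9,\ 9/2)$ | $10.125$ | $4.1\sigma$ |
| choice I | $(4/9,\ 108/23)$ | $10.565$ | $0.1\sigma$ |
| choice II | $(1/3,\ 216/61)$ | $10.623$ | $0.4\sigma$ |

*Table 4: Tree-level double ratios. The deviations include only the error in (21).*

Choice I satisfies both relations (20) for $\eta\approx1.08$, and choice II for $\eta\approx0.82$. In the analysis of [1], gauge and gravity mediation shift the ratios upward, as choice I needs. Anomaly mediation shifts them downward, as choice II needs.

### 4.2 Relation to earlier work

The appendix of [5] tabulates $SU(5)$ factors at dimensions five and six. We have not compared our values with those tables entry by entry, and claim no priority for individual low-order numbers such as $9/4$, $36/23$ or $72/61$. The multiplication of factors along chains of small messengers is explained in [4], and [6] treats spinorial contractions in $SO(10)$ at all orders.

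To our knowledge, the formulas for arbitrary representations, Results 4 and 5, and the two values of $D$ are new. Equation (18) also shows that the equality $y_e/y_d=y_\nu/y_u$, visible in the PS tables of [1, 4], holds at every order.

### 4.3 Implications for model building

Choices I and II specify Yukawa operators. We have not built complete models around them or scanned SUSY spectra. Kinetic normalisation changes the ratios at second order in the mixing between matter and messengers. Percent accuracy therefore needs mixings of about $0.1$ or less, as well as control of GUT-scale loop corrections.

The $\mathbf{175}$ has Dynkin index 70. In a SUSY theory with $\alpha_{\rm GUT}^{-1}\approx25$, one such pair gives a one-loop Landau pole within about a factor of three above its mass. It must therefore lie near the cutoff, where competing contractions have to be controlled by the underlying theory. By Result 5, models that avoid representations of this size can only give $D=2^a3^b$. Numbers of that form can also satisfy (21), so the data do not require a $\mathbf{175}$.

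## 5 Summary and conclusions

We have determined the quark–lepton Yukawa ratios that a single tree-level operator with unique couplings can predict.

- In PS, equation (18) gives the ratio at every dimension and for all representations.
- In $SU(5)$, equation (11) does the same for arbitrary matter messengers with the minimal Higgs representations. Table 3 covers dimension five for all representations.
- For both groups the possible ratios are exactly the rational numbers. Single-operator dominance therefore constrains the masses only if the messenger sector is bounded.
- In $SU(5)$, representations of dimension below 175 produce only the primes 2 and 3, at any order.
- With the usual Higgs fields and diagonal Yukawa matrices, two messenger pairs per operator are enough to reproduce the measured double ratio at tree level, and one is not. The predictions $243/23$ and $648/61$ reduce the $4.1\sigma$ tension to $0.1\sigma$ and $0.4\sigma$.

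Beyond dimension five, we have no closed formula for $SU(5)$ diagrams with general non-adjoint insertions, or with a Yukawa vertex containing neither a five-plet nor a ten-plet. By Result 4, such diagrams may reach a given ratio at lower order, but they cannot produce new values.
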